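\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}{\bar{\beta}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Degree bounds of optimal order]{On the degree of curves with prescribed multiplicities: bounds of optimal order for every dual graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

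\begin{document}

\begin{abstract}
For an arbitrary divisorial valuation $\nu$ of the projective plane, we bound the degree of the curves with prescribed multiplicities at its centers, the Seshadri-type constant $\hat\mu(\nu)$, and the negativity of the curves on the surface defined by $\nu$. The bounds improve those of Galindo, Monserrat, Moreno-\'Avila and P\'erez-Callejo and depend on the same data: the dual graph and the value of the tangent line. For every choice of these data, and in every characteristic, our degree bound is within a factor $3/\sqrt2$ of the best possible one. It is exactly the best one in an explicit range.
\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. The first is to improve the known bounds on the degree and the self-intersection of plane curves going through the centers of an arbitrary divisorial valuation. The second is to prove that, for every dual graph, the new bounds are optimal up to a small absolute factor.

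Let $\nu$ be a divisorial valuation of $\PP^2$ with centers $p_1,\dots,p_n$ and sequence of multiplicities $(v_i)_{i=1}^n$, and let $X_\nu$ be the blowup of $\PP^2$ at these centers. We leave aside the trivial case $n=1$. Denote by $H$ the \emph{tangent line} of $\nu$, that is, the line through $p_1$ and $p_2$. Set $t:=\nu(H)$, let $\bb_0,\dots,\bb_{g+1}$ be the maximal contact values of $\nu$, and write $B:=\bb_{g+1}=\sum v_i^2=\mathrm{vol}(\nu)^{-1}$. The Seshadri-type constant of \cite{BKMS} is
\[
\hat\mu(\nu)=\sup\{\nu(C)/\deg(C)\mid C\text{ is an integral curve of }\PP^2\},
\]
and it satisfies $\hat\mu(\nu)\ge\max\{t,\sqrt B\}$.

For very general valuations, $\hat\mu(\nu)$ is the subject of the valuative versions of Nagata's conjecture \cite{DHKRS,GMMo}. See \cite{OAI} for the recent proof of the classical conjecture and \cite{Tev} for very general monomial valuations. In special position $\hat\mu(\nu)$ can be much larger than $\sqrt B$. For arbitrary $\nu$, Theorems A and B of Galindo, Monserrat, Moreno-\'Avila and P\'erez-Callejo \cite{GMMP} amount to
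\begin{equation}\label{old}
\hat\mu(\nu)\le\bb_0+(1+\delta_0)t\qquad\text{and}\qquad \frac{\tilde C^2}{\deg(C)^2}\ge-(1+\delta_0).
\end{equation}
Here $\delta_0:=\max\{0,\lceil (B-2\bb_0t)/t^2\rceil\}$, and $\tilde C$ is the strict transform on $X_\nu$ of an integral curve $C\neq H$.

Our bounds use all the maximal contact values. For $0\le j\le g$ set $e_j:=\gcd(\bb_0,\dots,\bb_j)$, and for $1\le j\le g$ set $n_j:=e_{j-1}/e_j\geq 2$. The conductor $c_j$ of the semigroup generated by $\bb_0/e_j,\dots,\bb_j/e_j$ is given by
\begin{equation}\label{cond}
c_0=0,\qquad c_j=n_jc_{j-1}+(n_j-1)(\bb_j/e_j-1).
\end{equation}
Define
\[
t_j:=\frac{t}{e_j},\qquad \gamma_j:=\frac{3+\sqrt{1+4c_j}}{2},\qquad d_j:=\max\{t_j,\gamma_j\},\qquad B_j:=\left\lceil\frac{\bb_{j+1}}{e_j}\right\rceil,
\]
so that $(\gamma_j-1)(\gamma_j-2)=c_j$, and put
\[
\Phi(\nu):=\max\left\{t,\ \sqrt B,\ \max_{0\le j\le g}\frac{\bb_{j+1}}{d_j}\right\},\qquad
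\Psi(\nu):=\max\left\{1,\ \max_{0\le j\le g}\frac{B_j}{d_j^2}\right\}.
\]
Our first result is proved in Section \ref{sec3}.

\begin{thA}
Let $m_1,\dots,m_n$ be non-negative integers and let $C$ be a curve of $\PP^2$ passing through the centers of $\nu$ with multiplicities $(m_i)_{i=1}^n$ (see Definition \ref{pass}). Then
\[
\deg(C)\ge\frac1{\Phi(\nu)}\sum_{i=1}^nv_im_i .
\]
Equivalently, $\hat\mu(\nu)\le\Phi(\nu)$.
\end{thA}

Section \ref{sec4} deals with Harbourne's asymptotic approach to bounded negativity \cite{Har}, which asks for lower bounds on $\tilde C^2/\deg(C)^2$. After \cite{GMMP}, computable bounds for all rational surfaces were given in \cite{GMM}, again by means of Hirzebruch surfaces. Our second result is the following.

\begin{thB}
If $C\neq H$ is an integral curve of $\PP^2$, then its strict transform on $X_\nu$ satisfies
\[
\frac{\tilde C^2}{\deg(C)^2}\ge 1-\Psi(\nu).
\]
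\end{thB}

Theorem A is strictly stronger than the first bound in \eqref{old} for every $\nu$, and Theorem B is never weaker than the second (\emph{Corollaries} \ref{corA} and \ref{corB}). The gain is unbounded. In \emph{Example} \ref{exgain} we obtain $\frac52\sqrt B$ and $-3$, where \eqref{old} gives quantities of order $B^{2/3}$ and $-B^{1/3}$. \emph{Corollary} \ref{several} and \emph{Proposition} \ref{forest} treat arbitrary blowups of $\PP^2$.

To measure how much room is left, say that two valuations have the same \emph{type} if they have the same dual graph and the same value $t$. Set
\[
\Phi^*(\nu):=\sup_{\nu'}\hat\mu(\nu'),\qquad \Psi^*(\nu):=\sup_{\nu',\,C}\left(1-\frac{\tilde C^2}{\deg(C)^2}\right),
\]
where $\nu'$ runs over the valuations of the type of $\nu$, and $C$ over the integral curves other than the tangent line of $\nu'$. These are the best constants, depending only on the type, that could replace $\Phi(\nu)$ and $\Psi(\nu)$ in Theorems A and B. For an integer $N\ge2$ put
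\[
K_N:=\sqrt{\frac N{N-1}}\left(1+\frac2N-\frac2{N^2}\right).
\]
Thus $K_2=3/\sqrt2$, and $K_N\to1$ as $N\to\infty$. Section \ref{sec5} proves our third result.

\begin{thC}
\begin{itemize}
\item[(a)] For every $\nu$,
\[
\tfrac{\sqrt2}{3}\,\Phi(\nu)\le\Phi^*(\nu)\le\Phi(\nu)\qquad\text{and}\qquad \tfrac29\,\Psi(\nu)\le\Psi^*(\nu)\le\Psi(\nu).
\]
\item[(b)] Suppose that $n_j\ge N$ for $1\le j\le g$, and that either $\bb_0\bb_1\le t^2$ or $\bb_1\ge N^2\bb_0$. Then $\Phi^*(\nu)\ge\Phi(\nu)/K_N$ and $\Psi^*(\nu)\ge\Psi(\nu)/K_N^2$.
\item[(c)] Suppose that $e_{j-1}\bb_j\le(1-1/n_j)t^2$ for all $j\in\{1,\dots,g\}$ with $\bb_j\ne t$. Then $\Phi^*(\nu)=\Phi(\nu)$ and $\Psi^*(\nu)=\Psi(\nu)$.
\end{itemize}
\end{thC}

We do not determine $\Phi^*$ exactly for every type. \emph{Proposition} \ref{limit} shows that $\Phi^*\neq\Phi$ in general, and that a formula for $\Phi^*$ would give the least degree of a plane curve having a branch of any prescribed equisingularity class.

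Some ingredients come from earlier work. The coarse consequence $\hat\mu(\nu)\le\max\{t,B/t\}$ of Theorem A needs only B\'ezout's theorem. With $H$ as the line at infinity, it is a reformulation of a known inequality for the skewness of valuations at infinity; see \cite{FJ2,Jon} and, for the case of equality, Mondal \cite{Mon}. Complex curves with a prescribed singularity, whose degree is of the order of the square root of the Milnor number, were constructed by Greuel, Lossen and Shustin \cite{GLS,Shu}. For Theorem C we also need to prescribe the contact with $H$ and to work in any characteristic. We therefore give a direct construction, by a residual argument in the style of Hirschowitz's Horace method \cite{Hir}. Part (c) adapts the classical construction of curves with one place at infinity from their Abhyankar--Moh semigroups \cite{SS}.

Section \ref{sec2} collects the facts on dual graphs that we need. The ground field $\Bbbk$ is algebraically closed and, except in the last assertion of Proposition \ref{forest}, of arbitrary characteristic.

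\section{Divisorial valuations and their dual graphs}\label{sec2}

\subsection{Vectors of multiplicities}
General references for this section are \cite{Cam,Cas,FJ,Spi}. We write $E_i$ for the exceptional curve created by blowing up $p_i$, and also for its strict transforms. Its total transform on $X_\nu$ is $E_i^*$, and $\nu_i$ is the valuation it defines. We write $p_l\to p_i$ if $p_l$ is proximate to $p_i$. A center is \emph{satellite} if it is proximate to two centers, and \emph{free} otherwise.

Endow $\mathbb R^n$ with its standard basis $\mathbf e_1,\dots,\mathbf e_n$ and scalar product, and let $|w|$ be the sum of the coordinates of $w$. Let $w^i\in\mathbb Z^n$ be the sequence of multiplicities of $\nu_i$, completed with zeros. The proximity equalities say that $w^1,\dots,w^n$ is the basis dual to
\[
\varepsilon^i:=\mathbf e_i-\sum_{p_l\to p_i}\mathbf e_l,\qquad 1\le i\le n.
\]
Moreover $\ip{\varepsilon^i}{\varepsilon^l}=-E_i\cdot E_l$. If $C$ is a curve or a germ, let $m(C)$ be the vector of multiplicities of its strict transforms at the centers. Then
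\begin{equation}\label{dec}
m(C)=\sum_{i=1}^n(\tilde C\cdot E_i)\,w^i\qquad\text{and}\qquad\nu_i(C)=\ip{m(C)}{w^i}.
\end{equation}
Thus $m(C)=\sum_{i\in S}w^i$ for a list $S$ of indices, with repetitions allowed. A germ $C$ with $m(C)=w^i$ is a branch, called a \emph{curvette} of $E_i$.

\subsection{The dual graph}
The dual graph of $\nu$ is the tree with vertices $1,\dots,n$ whose edges record the intersections of the curves $E_i$ on $X_\nu$. We take $1$ as its root, and denote by $i\wedge l$ the last common vertex of the paths from $1$ to $i$ and to $l$. Set
\[
b_i:=\ip{w^i}{\mathbf e_1}\qquad\text{and}\qquad\alpha_i:=\|w^i\|^2/b_i^2 .
\]
In the language of \cite{FJ}, $\alpha_i$ is the skewness of $\nu_i/b_i$ and $(|w^i|+1)/b_i$ is its thinness.

The satellite centers form $g$ blocks of consecutive points, the $j$th being $p_{r_j+1},\dots,p_{\ell_j}$. Put $\ell_0:=1$ and $r_{g+1}=\ell_{g+1}:=n$. By definition, $\bb_0=v_1$ and $\bb_j=\ip{w^n}{w^{r_j}}$ for $j\ge1$. For $0\le j\le g$ define
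\[
M_j:=\frac{\bb_0}{e_j},\qquad s_{j+1}:=\frac{e_j\bb_{j+1}}{\bb_0^2},\qquad A_j(s):=M_js-\frac{c_j-1}{M_j},
\]
and let $s_0:=1$. Notice that $\bb_{j+1}=\bb_0M_js_{j+1}$ and $s_{g+1}=\alpha_n=B/\bb_0^2$.

\begin{lemma}\label{tree}
Let $0\le j\le g$.
\begin{itemize}
\item[(a)] The numbers $\alpha_i$ increase strictly along paths leaving the root, and $\ip{w^i}{w^l}=b_ib_l\,\alpha_{i\wedge l}$.
\item[(b)] The vertices $\ell_j,\dots,\ell_{j+1}$ span a path $\Gamma_j$, which runs away from the root from $\ell_j$ to $r_{j+1}$. One has $b_{\ell_j}=b_{r_{j+1}}=M_j$, $\alpha_{\ell_j}=s_j$ and $\|w^{r_{j+1}}\|^2=B_j$.
\item[(c)] If $i\in\Gamma_j$, then $M_j$ divides $b_i$ and $|w^i|+1=b_iA_j(\alpha_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
These facts are standard \cite[Chapters 3 and 6]{FJ} and depend only on the proximity relations. We recall how they arise. A free center $p_i$, $i>1$, attaches a new vertex to $i-1$, and $w^i=w^{i-1}+\mathbf e_i$. A satellite center subdivides an edge $\{l,i-1\}$, and $w^i=w^{i-1}+w^l+\mathbf e_i$. Induction gives (a), together with the fact that $\alpha$ varies by $1/(b_ib_l)$ along an edge $\{i,l\}$.

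It also shows how the triple $(b,b\alpha,|w|+1)$ behaves. At a free center it increases by $(0,1/b,1)$. At a satellite center it is the sum of the triples at the ends of the subdivided edge. Now $b_{\ell_j}=M_j$ because $v_{\ell_j}=e_j$, and (a) applied to $\bb_{j+1}=\ip{w^n}{w^{r_{j+1}}}$ gives $\alpha_{\ell_{j+1}}=s_{j+1}$. For $j<g$, the number $M_j^2s_{j+1}=\bb_{j+1}/e_j$ lies strictly between $\|w^{r_{j+1}}\|^2-1$ and $\|w^{r_{j+1}}\|^2$. This proves (b).

Finally, (c) holds at the root and is preserved by both kinds of steps inside $\Gamma_j$. It passes from $\Gamma_{j-1}$ to $\Gamma_j$ because \eqref{cond} is equivalent to $A_{j-1}(s_j)=A_j(s_j)$.
\end{proof}

In particular $s_0<s_1<\dots<s_g\le s_{g+1}$. Define $A\colon[0,s_{g+1}]\to\mathbb R$ by $A(s)=A_0(s)=s+1$ on $[0,s_1]$ and $A=A_j$ on $[s_j,s_{j+1}]$. This function is continuous and its slopes $M_j$ increase, so it is \emph{convex}.

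\subsection{The tangent line}
We have $m(H)=w^h$ for some $h$ with $2\le h\le r_1$, and then $b_h=1$ and $\alpha_h=h$. Hence
\[
\tau:=t/\bb_0=\alpha_{h\wedge n}=\min\{h,s_1\}\qquad\text{and}\qquad t_j=M_j\tau .
\]
Either $\tau=h$, and we put $j_0:=0$, or $\tau=s_1$ is not an integer and $h=r_1$, and we put $j_0:=1$. In both cases $e_{j_0}=\gcd(\bb_0,t)$, and $t_j$ is an integer, at least $2$, for $j\ge j_0$. Notice that $d_0=\max\{\tau,2\}\le h$. When $j_0=1$ the terms with $j=0$ play no role in $\Phi(\nu)$ and $\Psi(\nu)$, since then $\bb_1/d_0<t$ and $B_0=\lceil\tau\rceil\le d_0^2$.

Let $C\ne H$ be an integral curve of degree $d$, and let $m=m(C)$. The inequalities $\tilde C\cdot\tilde H\ge0$ and $p_a(\tilde C)\ge0$ read
\begin{align}
d&\ge\ip m{w^h},\label{bez}\\
(d-1)(d-2)&\ge\|m\|^2-|m|.\label{gen}
\end{align}

\section{A lower bound on the degree in terms of the maximal contact values}\label{sec3}

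We begin with the notion of prescribed multiplicities used in \cite{GMMP} and with two lemmas.

\begin{definition}\label{pass}
A curve $C$ of $\PP^2$ \emph{passes through the centers of $\nu$ with multiplicities} $(m_i)_{i=1}^n$ if its total transform $C^*$ on $X_\nu$ satisfies $C^*\ge\sum m_iE_i^*$.
\end{definition}

The first lemma bounds the right-hand side of \eqref{gen} from below, whatever the branches of the curve are.

\begin{lemma}\label{delta}
Let $m=\sum_{i\in S}w^i$, where $S$ is a non-empty list. Set $\sigma_i:=\alpha_{i\wedge n}$, $\sigma:=\max_{i\in S}\sigma_i$ and $I:=\sum_{i\in S}b_i\sigma_i$. Then
\[
\|m\|^2-|m|\ \ge\ \frac{I\,(I-A(\sigma))}{\sigma}+1 .
\]
\end{lemma}

\begin{proof}
Let $i\in S$, say $i\in\Gamma_j$. Then $\sigma_i=\min\{\alpha_i,s_{j+1}\}$ belongs to $[s_j,s_{j+1}]$. The function $s\mapsto b_is-A_j(s)$ is non-decreasing because $b_i\ge M_j$. Hence, by Lemma \ref{tree}(c),
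\[
\|w^i\|^2-|w^i|=b_i\bigl(b_i\alpha_i-A_j(\alpha_i)\bigr)+1\ge b_i^2\sigma_i-b_iA(\sigma_i)+1 .
\]
Since $A$ is convex and $A(0)=1$, we have $A(\sigma_i)\le\frac{\sigma_i}\sigma A(\sigma)+1-\frac{\sigma_i}\sigma$. Therefore
\[
\|w^i\|^2-|w^i|\ge\frac{(b_i\sigma_i)^2-b_i\sigma_iA(\sigma)}{\sigma}+1+b_i(b_i\sigma_i-1)\Bigl(1-\frac{\sigma_i}\sigma\Bigr),
\]
and the last summand is non-negative. For any two entries $i,l$ of $S$, Lemma \ref{tree}(a) gives
\[
\ip{w^i}{w^l}\ge b_ib_l\min\{\sigma_i,\sigma_l\}\ge\frac{(b_i\sigma_i)(b_l\sigma_l)}\sigma .
\]
The result follows by expanding $\|m\|^2-|m|$.
\end{proof}

\begin{lemma}\label{num}
Let $1\le j\le g$, and let $d,P>0$ and $\kappa\ge1$ be real numbers such that
\begin{equation}\label{kap}
(d-1)(d-2)\ge\kappa^2P-\kappa(P+1-c_j)+1 .
\end{equation}
Then $d\ge\kappa\min\{\sqrt P,\gamma_j\}$.
\end{lemma}

\begin{proof}
Put $y:=d/\kappa$ and $\phi(z):=y^2-P+(P+1-c_j-3y)z+z^2$. Inequality \eqref{kap} says that $\phi(1/\kappa)\ge0$. As $\phi$ is convex, either $\phi(0)\ge0$ or $\phi(1)\ge0$. In the first case $y\ge\sqrt P$. In the second, $(y-1)(y-2)\ge c_j$. Since $c_j\ge2$ and $y>0$, this forces $y\ge\gamma_j$.
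\end{proof}

\begin{proof}[Proof of Theorem A]
Comparing the coefficients of $E_n$ in Definition \ref{pass} gives $\nu(C)\ge\sum v_im_i$, with equality when $(m_i)=m(C)$. So the two assertions are equivalent, and it suffices to prove that $\nu(C)\le\Phi(\nu)\,d$ for an integral curve $C$ of degree $d$ through $p_1$. This is clear for $H$, so assume $C\neq H$.

Use the notation of Lemma \ref{delta} for $m=m(C)$; then $\nu(C)=\bb_0I$. Since $\alpha_{i\wedge h}\ge\min\{\sigma_i,\tau\}$, Inequality \eqref{bez} gives
\[
d\ge\sum_{i\in S}b_i\min\{\sigma_i,\tau\}\ge I\min\{1,\tau/\sigma\}.
\]
If $\sigma\le\tau$, then $\nu(C)/d\le\bb_0<t$ and we are done. Otherwise choose $j$ with $s_j<\sigma\le s_{j+1}$. Then
\begin{equation}\label{first}
\frac{\nu(C)}d\le\frac{\bb_0s_{j+1}}\tau=\frac{\bb_{j+1}}{t_j}.
\end{equation}
If $j=0$, then $\tau<s_1$, so $t_0=h=d_0$ and we are done again.

Assume $j\ge1$. An index $i\in S$ with $\sigma_i=\sigma$ lies in $\Gamma_l$ for some $l\ge j$, so $b_i\ge M_j$. Hence $\kappa:=I/(M_j\sigma)\ge1$. Setting $P:=M_j^2\sigma$, we have $M_jA(\sigma)=P+1-c_j$. Thus \eqref{gen} and Lemma \ref{delta} give \eqref{kap}. By Lemma \ref{num},
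\[
\frac{\nu(C)}d=\frac{\bb_0\kappa M_j\sigma}d\le\max\left\{\bb_0\sqrt\sigma,\frac{\bb_0M_j\sigma}{\gamma_j}\right\}\le\max\left\{\sqrt B,\frac{\bb_{j+1}}{\gamma_j}\right\}.
\]
Together with \eqref{first}, this proves $\nu(C)/d\le\max\{\sqrt B,\bb_{j+1}/d_j\}\le\Phi(\nu)$.
\end{proof}

\begin{corollary}\label{corA}
One has $\hat\mu(\nu)\le\Phi(\nu)\le\max\{t,B/t\}<\bb_0+(1+\delta_0)t$.
\end{corollary}

\begin{proof}
We have $\bb_{j+1}/d_j\le e_j\bb_{j+1}/t\le B/t$ and $\sqrt B\le\max\{t,B/t\}$. The last expression in the statement is at least $\max\{t+\bb_0,\,B/t+t-\bb_0\}$, and $t>\bb_0$.
\end{proof}

\begin{example}
Suppose that the centers of $\nu$ are those of the minimal embedded resolution of a rational unicuspidal curve $C$, followed by further points on $C$. Then $\deg(C)=\gamma_g=d_g$ and $\nu(C)=B$. Hence $\hat\mu(\nu)=\Phi(\nu)=B/d_g$ as soon as enough points are added.

For instance, the valuations attached in \cite[Section 3]{GMMP} to Tono's curves have $t=a^2$ and maximal contact values $a^2-a$, $a^2$, $a^3+2a+1$ and $B=(e+2)a^4-2a^3$, where $e\ge0$. Here $d_1=a$ and $d_2=a^2+1$. For all $a\ge4$, Theorem A gives the exact value $\hat\mu(\nu)=B/(a^2+1)$, which \eqref{old} approaches only as $a\to\infty$.
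\end{example}

\section{Asymptotic bounds on negativity}\label{sec4}

The proof of Theorem B uses the following form of the negativity lemma.

\begin{lemma}\label{cheb}
If $m$ is a non-negative linear combination of $w^1,\dots,w^k$, then
\[
|m|\le\frac{\ip m{w^k}}{\|w^k\|^2}\,|w^k|\le\frac{\|m\|}{\|w^k\|}\,|w^k| .
\]
\end{lemma}

\begin{proof}
The second inequality is Cauchy--Schwarz. For the first we may assume $k=n$. Set $z:=\frac{|w^n|}{\|w^n\|^2}w^n-(1,\dots,1)$ and $z_i:=\ip z{w^i}$, so that $z=\sum z_i\varepsilon^i$. We must show that all $z_i\ge0$.

We have $z_n=0$. For $i<n$ we have $\ip z{\varepsilon^i}=-|\varepsilon^i|\ge0$, because $p_{i+1}\to p_i$. Write $z=z^+-z^-$, where $z^+:=\sum_{z_i>0}z_i\varepsilon^i$. Since $\ip{\varepsilon^i}{\varepsilon^l}\le0$ for $i\ne l$,
\[
0\le\ip z{z^-}=\ip{z^+}{z^-}-\|z^-\|^2\le-\|z^-\|^2 .
\]
Hence $z^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
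Write $\Psi=\Psi(\nu)$, $d=\deg(C)$ and $m=m(C)=\sum_{i\in S}w^i$. We must prove $\|m\|^2\le\Psi d^2$, and we may assume $m\ne0$. Let $k:=\max S$, and let $J\geq 0$ be the least index with $k\le\ell_{J+1}$. Then $k\in\Gamma_J$, and every entry of $S$ lies in $\Gamma_0\cup\dots\cup\Gamma_J$. Set
\[
\theta_i:=\frac{\|w^i\|^2}{\ip{w^i}{w^h}^2}=\frac{\alpha_i}{\alpha_{i\wedge h}^2}.
\]
If $i\in\Gamma_0$, then $\alpha_{i\wedge h}=\min\{\alpha_i,h\}$, so $\theta_i\le\max\{1,B_0/h^2\}\le\Psi$. If $i\in\Gamma_j$ with $j\ge1$, then $\alpha_{i\wedge h}=\tau$, so $\theta_i\le B_j/t_j^2$. We distinguish two cases.

\smallskip
\emph{Case 1: $\theta_i\le\Psi$ for all $i\in S$.} By the triangle inequality and \eqref{bez},
\[
\|m\|\le\sum_{i\in S}\|w^i\|\le\sqrt\Psi\,\ip m{w^h}\le\sqrt\Psi\,d .
\]

\emph{Case 2: $\theta_i>\Psi$ for some $i\in S$.} Then $B_j>\Psi t_j^2$ for some $j$ with $1\le j\le J$. By the definition of $\Psi$, this implies $\gamma_j>t_j$ and $B_j>t_j^2$. As $t_j$ is an integer and $B_j=\lceil M_j^2s_{j+1}\rceil$, we get $s_{j+1}>\tau^2$.

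We claim that $\gamma_l>t_l$, that is, $c_l>(t_l-1)(t_l-2)$, for $j\le l\le g$. Assume it for some $l<g$ and put $q:=n_{l+1}$. The integer $\bb_{l+1}/e_{l+1}=qM_l^2s_{l+1}$ exceeds $qt_l^2$. So \eqref{cond} yields
\[
c_{l+1}>q(t_l-1)(t_l-2)+q(q-1)t_l^2=t_{l+1}^2-3t_{l+1}+2q,
\]
which proves the claim. In particular $d_J=\gamma_J$.

Now set
\[
P:=M_J^2\alpha_k\le B_J,\qquad\kappa_1:=\frac{b_k}{M_J}\ge1,\qquad\kappa_2:=\frac{\|m\|}{\|w^k\|}\ge1,\qquad\kappa:=\kappa_1\kappa_2 .
\]
Then $\|m\|^2=\kappa^2P$, and $|w^k|=\kappa_1(P+1-c_J)-1$ by Lemma \ref{tree}(c). Lemma \ref{cheb} gives $|m|\le\kappa_2|w^k|\le\kappa(P+1-c_J)-1$. So \eqref{gen} implies \eqref{kap} for the index $J$, and Lemma \ref{num} shows that
\[
\frac{\|m\|^2}{d^2}=\frac{\kappa^2P}{d^2}\le\max\left\{1,\frac P{\gamma_J^2}\right\}\le\Psi .\qedhere
\]
\end{proof}

\begin{corollary}\label{corB}
Set $e:=\gcd(\bb_0,t)$. For every integral curve $C\ne H$,
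\[
\frac{\tilde C^2}{\deg(C)^2}\ge1-\Psi(\nu)\ge\min\left\{0,\,1-\frac{e^2}{t^2}\left\lceil\frac B{e^2}\right\rceil\right\}\ge1-\left\lceil\frac B{t^2}\right\rceil\ge-(1+\delta_0).
\]
\end{corollary}

\begin{proof}
Only the indices $j\ge j_0$ matter in $\Psi(\nu)$. For them $e_j\mid e\mid t$, so
\[
e_j^2B_j\le e_j^2\lceil B/e_j^2\rceil\le e^2\lceil B/e^2\rceil\le t^2\lceil B/t^2\rceil .
\]
Now use $B_j/d_j^2\le e_j^2B_j/t^2$. The last inequality in the statement holds because $2\bb_0/t<2$.
\end{proof}

\begin{example}\label{exgain}
For $g\ge2$, let $\nu$ be any valuation with
\[
\bb_0=2^g,\qquad t=2^{g+1},\qquad\bb_j=2^{g-j}(2^{3j-1}+1)\ \ (1\le j\le g),\qquad B=2^{3g}+2 .
\]
Then $d_0=2$, and $d_j^2\ge c_j+1\ge2^{3j-1}+1$ for $j\ge1$. Also $B_j=2^{3j+1}+1$ for $j<g$. It follows that $\Phi(\nu)\le\frac52\sqrt B$ and $\Psi(\nu)\le4$. Thus, whatever the position of the centers,
\[
\sqrt B\le\hat\mu(\nu)\le\tfrac52\sqrt B\qquad\text{and}\qquad\tilde C^2\ge-3\deg(C)^2
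\]
for all integral curves $C\neq H$. On the other hand $\delta_0=2^{g-2}$, and even $B/t$ exceeds $2^{2g-1}$.
\end{example}

We end the section with arbitrary blowups of the plane. Put $\Psi(\nu):=1$ when $\nu$ has a single center.

\begin{corollary}\label{several}
Let $Z$ be the blowup of $\PP^2$ at all the centers of finitely many divisorial valuations $\omega_1,\dots,\omega_s$. If $C$ is an integral curve which is not the tangent line of any of them, then its strict transform on $Z$ satisfies
\[
\frac{\tilde C^2}{\deg(C)^2}\ge1-\sum_{i=1}^s\Psi(\omega_i).
\]
\end{corollary}

\begin{proof}
By Theorem B, the squares of the multiplicities of $C$ at the centers of $\omega_i$ add up to at most $\Psi(\omega_i)\deg(C)^2$.
\end{proof}

This refines \cite[Corollary 4.2]{GMMP}, since $\Psi\le\delta_0+2$. If only the proximity relations are fixed, the optimal order of magnitude can be found for every configuration $\mathcal C$ of infinitely near points. For a non-empty subset $\mathcal D\subseteq\mathcal C$ closed under taking predecessors, let $(w_p)_{p\in\mathcal D}$ be the multiplicities of a union of curvettes, one for each maximal point of $\mathcal D$. Put
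\[
c(\mathcal D):=\sum_{p\in\mathcal D}w_p(w_p-1)\qquad\text{and}\qquad\Theta(\mathcal C):=\max_{\mathcal D}\frac{\#\mathcal D}{1+c(\mathcal D)}.
\]

\begin{proposition}\label{forest}
On the blowup of $\PP^2$ at $\mathcal C$, every integral plane curve satisfies $\tilde C^2/\deg(C)^2\ge-1-\Theta(\mathcal C)$. If $\Bbbk=\mathbb C$, there are a configuration with the same proximity relations and an integral curve $C$ for which $\tilde C^2/\deg(C)^2\le1-\Theta(\mathcal C)/13$.
\end{proposition}

\begin{proof}
Let $C$ have degree $d$ and multiplicities $m_p$. We may assume that $\mathcal D:=\{p\in\mathcal C\mid m_p>0\}$ is not empty. The proximity inequalities give $m_p\ge w_p$, so $1+c(\mathcal D)\le d^2$ by the genus formula. Since $m_p^2\le2m_p(m_p-1)+1$, we obtain $\sum m_p^2\le2d^2+\#\mathcal D\le(2+\Theta(\mathcal C))d^2$.

For the second assertion, take $\mathcal D$ attaining the maximum. The germs formed by its curvettes have total Milnor number $\mu\le c(\mathcal D)$. Shustin \cite{Shu} proved that singularities of any prescribed analytic types, with total Milnor number $\mu\le(d^2-2d+3)/9$, occur on an integral complex curve of degree $d$. Smooth germs can be placed at smooth points of the curve. So all our germs occur on an integral curve of degree $d\le3\sqrt{c(\mathcal D)}+2$, whence $d^2\le13(1+c(\mathcal D))$. Transport $\mathcal C$ by the local analytic isomorphisms, placing its remaining connected components arbitrarily. Then $\tilde C^2\le d^2-\#\mathcal D$.
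\end{proof}

\section{On the optimality of the bounds}\label{sec5}

We fix the type of $\nu$, and affine coordinates $x,y$ centered at $p_1$ such that $H=\{y=0\}$. Set $R:=\mathcal O_{\PP^2,p_1}$.

\begin{definition}
Let $j_0\le j\le g$. A \emph{$j$-model of degree $D$} is a pair $(\nu',C)$, where $\nu'$ is a valuation of the type of $\nu$ centered at $p_1$ with tangent line $H$, and $C\ne H$ is an integral curve of degree $D$ whose vector of multiplicities at the centers of $\nu'$ is $w^{r_{j+1}}$.
\end{definition}

For such a pair,
\begin{equation}\label{model}
\hat\mu(\nu')\ge\frac{\bb_{j+1}}D\qquad\text{and}\qquad1-\frac{\tilde C^2}{D^2}=\frac{B_j}{D^2}.
\end{equation}
We will construct, by induction on $j$, models of degree close to $d_j$.

\subsection{Models from pencils}

\begin{lemma}\label{pencil}
Let $j_0\le j\le g$. Set $i:=\ell_j$ if $j\ge1$, and $i:=h$ if $j=0$. Suppose that $G_1,G_2\in\Bbbk[x,y]$ have degree at most $D$, and that $\nu_i(\lambda_1G_1+\lambda_2G_2)=\|w^i\|^2$ for all $(\lambda_1,\lambda_2)\in\Bbbk^2\setminus\{0\}$. Then there are $j$-models of every degree $D'\ge D$ whose first $i$ centers are $p_1,\dots,p_i$.
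\end{lemma}

\begin{proof}
Regard $G_1$ and $G_2$ as forms of degree $D$. Let $X_i$ be the blowup of $\PP^2$ at $p_1,\dots,p_i$, and let $L^*$ be the pull-back of a line. By \eqref{dec} and Lemma \ref{tree}(a), any $G\in R$ satisfies $\nu_l(G)\,\|w^i\|^2\ge\nu_i(G)\ip{w^l}{w^i}$ for all $l$. Hence $G_1$ and $G_2$ span a pencil in $|DL^*-\sum_lw^i_lE_l^*|$ on $X_i$.

This class has degree $1$ on $E_i$ and degree $0$ on the other exceptional curves. By hypothesis no member contains $E_i$, so the pencil cuts out the complete system $|\mathcal O_{E_i}(1)|$. A general member therefore meets $E_i$ at a general point. As the exceptional locus is connected, this member is disjoint from the other exceptional curves. Thus its image in $\PP^2$ has a curvette of $E_i$ as its germ at $p_1$, and the pencil has no base point over $p_1$.

In particular the fixed part of the plane pencil does not contain $p_1$. Remove it, and multiply the two generators by powers of two general linear forms so as to reach degree $D'$. The new pencil has the same properties and no fixed component. After resolving its base points we get a morphism to $\PP^1$ with $E_i$ as a section. The generic fibre is an integral curve with a smooth rational point, so it is geometrically integral. Hence a general member $C$ of the plane pencil is integral.

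To define $\nu'$, keep $p_1,\dots,p_i$, take the next centers on $C$ up to the index $r_{j+1}$, and choose the remaining ones with the prescribed proximities. The line $H$ still goes through exactly $h$ centers, because $C$ meets $E_i$ at a general point. So $(\nu',C)$ is a $j$-model.
\end{proof}

For $j=j_0$, the valuation $\nu_i$ of the lemma is monomial in $x,y$, with weights $M_{j_0}$ and $t_{j_0}$. The lemma applies to $y^{M_{j_0}}$ and $x^{t_{j_0}}$, and shows that
\begin{equation}\label{base}
\text{there are $j_0$-models of every degree at least $t_{j_0}$.}
\end{equation}

\subsection{The inductive step}\label{step}
Let $j_0<j\le g$ and consider a $(j-1)$-model of degree $a$. We denote it by $(\nu,F)$, and let $f\in\Bbbk[x,y]$ be an equation of $F$. Write
\[
q:=n_j,\qquad\beta:=\bb_j/e_j,\qquad c:=c_{j-1},\qquad z_0:=\lfloor\beta/q\rfloor-c,\qquad\omega:=\nu_{\ell_j}.
\]
We have $z_0\ge0$, since $\beta/q-c=M_{j-1}A(s_j)-1>0$. As $q$ does not divide $\beta$, we have $\beta-1\ge q\lfloor\beta/q\rfloor$, so \eqref{cond} gives
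\begin{equation}\label{cj}
c_j\ge q(q-1)\lfloor\beta/q\rfloor\qquad\text{and}\qquad c_j-q^2c\ge q(q-1)z_0 .
\end{equation}

For $G\in R$, let $o(G)$ be the intersection multiplicity of $G$ and $f$ at $p_1$. The vertex $\ell_j$ lies on the path from $1$ to $r_j$. Hence Lemma \ref{tree} and Noether's formula give
\begin{equation}\label{om}
\omega(f)=\beta,\qquad\|w^{\ell_j}\|^2=q\beta,\qquad\omega(G)\le q\,\nu_{r_j}(G)\le q\,o(G).
\end{equation}
Let $\varphi_0:=x$ and, for $1\le i<j$, let $\varphi_i\in R$ define a curvette of $E_{r_i}$. In the same way,
\begin{equation}\label{curv}
o(\varphi)=\nu(\varphi)/e_{j-1}\quad\text{and}\quad\omega(\varphi)=q\,o(\varphi)\qquad\text{for }\varphi\in\{y,\varphi_0,\dots,\varphi_{j-1}\}.
\end{equation}
The semigroup $\Sigma$ of the branch $f$ is generated by the numbers $o(\varphi_i)=\bb_i/e_{j-1}$, and its conductor $c$ is twice the delta invariant of the branch \cite{Cam}. So for each $z\in\Sigma$ there is a monomial $g_z$ in the $\varphi_i$ with $o(g_z)=z$ and $\omega(g_z)=qz$. Notice that $\beta\in\Sigma$, since $\beta\ge c$. We will use the following two facts.

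\begin{itemize}
\item[(I)] \emph{If $G$ is a polynomial with $o(G)=\beta$ and $\omega(G)=q\beta$, then Lemma \ref{pencil} applies to $f^q$ and $G$.} Indeed, $\omega(f^q)=q\beta$, and $q\beta\le\omega(\lambda f^q+G)\le q\,o(G)=q\beta$ for all $\lambda\in\Bbbk$ by \eqref{om}.
\item[(II)] \emph{If $G\in R$ and $o(G)\ge z$, then $G=G'+fG''$ with $G',G''\in R$ and $\omega(G')\ge qz$.} Indeed, by subtracting scalar multiples of monomials $g_{z'}$ with $z'\ge z$, we can make $o(G)$ as large as we wish. Then the remainder lies in $(f)+(x,y)^{qz}$.
\end{itemize}

\begin{lemma}\label{horace}
Assume $a^2\ge\beta/q$, and set $\epsilon:=\max\{0,\lfloor(z_0+1)/a\rfloor-2\}$. Then there are $j$-models of every degree at least $qa+\epsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal P_i:=\{G\in R\mid\omega(G)>i\beta\}$. We prove by induction on $i\ge0$ that the polynomials of degree at most $ia+\epsilon$ surject onto $R/\mathcal P_i$. This is clear for $i=0$. Let $i\ge1$, and put $z:=\lfloor i\beta/q\rfloor+1$. Then
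\[
c<z\le(i-1)a^2+z_0+c+1 .
\]

Let $\eta\colon F'\to F$ be the normalization of $F$ at $p_1$ only, and let $p'$ be the point over $p_1$. The curve $F'$ is integral and $2p_a(F')-2=a(a-3)-c$. Since $z\ge c$, the sheaf $\mathcal J:=\eta_*\mathcal O_{F'}(-zp')$ is the ideal of $\mathcal O_F$ defined by $o\ge z$. The line bundle $\eta^*\mathcal O_F(ia+\epsilon)\otimes\mathcal O_{F'}(-zp')$ has degree
\[
a(ia+\epsilon)-z\ge a^2+a\epsilon-z_0-c-1>a(a-3)-c,
\]
because $a(\epsilon+3)>z_0+1$. Hence $H^1(F,\mathcal J(ia+\epsilon))=0$. Sections of $\mathcal O_F(ia+\epsilon)$ lift to $\PP^2$, so the polynomials of degree at most $ia+\epsilon$ surject onto $R/\{o\ge z\}$.

Let $G\in R$. After subtracting such a polynomial, we may assume $o(G)\ge z$. By (II), $G\equiv fG''$ modulo $\mathcal P_i$, since $qz>i\beta$. By induction, $G''$ is congruent modulo $\mathcal P_{i-1}$ to a polynomial of degree at most $(i-1)a+\epsilon$. As $f\mathcal P_{i-1}\subseteq\mathcal P_i$, the induction is complete.

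Taking $i=q$, we find a polynomial $G\equiv g_\beta$ modulo $\mathcal P_q$ of degree at most $qa+\epsilon$. By \eqref{om} it satisfies $\omega(G)=q\beta$ and $o(G)=\beta$. We conclude by (I).
\end{proof}

\subsection{Proof of Theorem C}
The upper bounds are Theorems A and B. Always $\Phi^*(\nu)\ge\max\{t,\sqrt B\}$, and a general line through $p_1$ shows that $\Psi^*(\nu)\ge1$. By \eqref{model}, it therefore suffices to find, for $j_0\le j\le g$, a $j$-model of degree at most $K_Nd_j$ in Part (b), and one of degree $t_j$ in Part (c).

Part (a) is the case $N=2$ of Part (b). Its hypothesis always holds: if $\bb_0\bb_1>t^2$, then $s_1>\tau^2$, so $\tau=h\ge2$ and $s_1>4$.

\begin{proof}[Proof of Part (b)]
Put $\theta:=\frac{2N+1}{N(N-1)}$, so that
\[
1+\theta\le\frac N{N-1}\Bigl(1+\frac1N\Bigr)^2\le K_N^2 .
\]
We construct integers $D_j\ge t_j$ such that there are $j$-models of every degree at least $D_j$, and
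\begin{equation}\label{ind}
D_j^2\le\max\{t_j^2+\theta c_j,\ K_N^2c_j\}.
\end{equation}
Since $c_j\le\gamma_j^2$, this gives $D_j\le K_Nd_j$. By \eqref{base} we can take $D_{j_0}:=t_{j_0}$. For $j>j_0$, use the notation of Subsection \ref{step}, apply Lemma \ref{horace} with
\[
a:=\max\{D_{j-1},\lceil\sqrt{\beta/q}\,\rceil\},
\]
and set $D_j:=qa+\epsilon\geq t_j$.

\smallskip
\emph{Case 1: $a=D_{j-1}$.} We have $\epsilon\le z_0/a$ and $z_0\le a^2$. So, by \eqref{cj} and $q\ge N$,
\[
D_j^2\le q^2D_{j-1}^2+(2q+1)z_0\le q^2D_{j-1}^2+\theta\,(c_j-q^2c_{j-1}).
\]
Since $t_j=qt_{j-1}$, $c_j\ge q^2c_{j-1}$ and $\theta\le K_N^2$, Inequality \eqref{ind} for $j-1$ implies it for $j$.

\smallskip
\emph{Case 2: $a>D_{j-1}$.} Then $a\ge3$, and $\rho:=\sqrt{\lfloor\beta/q\rfloor}$ lies in $[a-1,a]$. Moreover $\rho\ge N$. Indeed, if $j\ge2$, then $\rho\ge D_{j-1}\ge t_1\ge n_1$. If $j=1$, then $s_1=\beta/q>D_0^2=\tau^2$, so $s_1\ge N^2$ by hypothesis.

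Next, $2a+\epsilon\le3\rho$. For $\epsilon=0$ this follows from $a\ge3$. Otherwise $\epsilon\le(\rho^2+1)/a-2$, and the convex function $u\mapsto2a+(u^2+1)/a-2-3u$ is negative at both $u=a-1$ and $u=a$. Therefore
\[
D_j\le(q-2)(\rho+1)+3\rho=q\rho\Bigl(1+\frac1q+\frac1\rho-\frac2{q\rho}\Bigr)\le q\rho\Bigl(1+\frac2N-\frac2{N^2}\Bigr),
\]
where we used $q,\rho\ge N\ge2$. By \eqref{cj}, $q^2\rho^2\le\frac N{N-1}c_j$. Hence $D_j^2\le K_N^2c_j$.
\end{proof}

\begin{proof}[Proof of Part (c)]
The hypothesis concerns exactly the indices $j>j_0$. With the notation of Subsection \ref{step}, it reads $\beta/t_{j-1}\le t_j-t_{j-1}$.

Suppose that we have a valuation of the given type and polynomials $f_{j_0},\dots,f_{j-1}$ such that each $f_i$ defines, with this valuation, an $i$-model of degree $t_i$. For $j=j_0+1$ this is \eqref{base}. In Subsection \ref{step} take $f=f_{j-1}$ and $\varphi_i=f_{i-1}$ for $j_0<i<j$; if $j_0=1$, take also $\varphi_1=y$.

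Like every element of $\Sigma$, the number $\beta$ can be written as $\sum_{i<j}a_i\,o(\varphi_i)$ with $a_0\ge0$ and $0\le a_i<n_i$ for $i\ge1$. In the monomial $\prod\varphi_i^{a_i}$, replace $x^{t_{j_0}}$ by $y^{M_{j_0}}$ as many times as possible. By \eqref{curv} we obtain
\[
G=x^by^{b'}\prod_{j_0<i<j}f_{i-1}^{a_i},\qquad\text{with}\quad b<t_{j_0},\quad o(G)=\beta,\quad\omega(G)=q\beta .
\]
Since $o(y)=t_{j-1}$, we have $b'\le\beta/t_{j-1}\le t_j-t_{j-1}$. Hence
\[
\deg(G)<t_{j_0}+(t_j-t_{j-1})+\sum_{j_0<i<j}(t_i-t_{i-1})=t_j=\deg(f^q).
\]
By (I) there is a $j$-model of degree $t_j$. Its first $\ell_j$ centers are unchanged, so $f_{j_0},\dots,f_{j-1}$ still define models with the new valuation. This completes the induction.
\end{proof}

\begin{remark}
The bound $\max\{t,B/t\}$ of Corollary \ref{corA}, divided by $\bb_0$, and the bound of Corollary \ref{corB} involving $e$ depend only on $\tau$ and $\alpha:=B/\bb_0^2$. They are the best possible in terms of these two numbers. Indeed, write $\tau=a/b$ in lowest terms and let $C$ be the curve $y^b=x^a$. Blow up points of its branch at $p_1$ until the squares of the multiplicities add up to $\lceil b^2\alpha\rceil$. If $b^2\alpha$ is not an integer, add satellite points to reach skewness $\alpha$. The resulting valuation $\nu'$ has the given $\tau$ and $\alpha$, and
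\[
\frac{\nu'(C)}{\deg(C)}=\bb_0(\nu')\,\frac\alpha\tau,\qquad\frac{\tilde C^2}{\deg(C)^2}=1-\frac{\lceil b^2\alpha\rceil}{a^2}.
\]
The remaining terms, $t$ and $0$, are attained by lines.
\end{remark}

We conclude by showing what an exact formula for $\Phi^*$ would involve.

\begin{proposition}\label{limit}
Assume that $p_n$ is satellite. Let $D^*$ be the least degree of a plane curve having a branch which is a curvette of the last divisor of some valuation of the type of $\nu$. Let $\nu^{(s)}$ be obtained by adding $s$ free centers to $\nu$. Then
\[
\lim_{s\to\infty}\frac{\Phi^*(\nu^{(s)})}s=\frac1{D^*}\qquad\text{and}\qquad\lim_{s\to\infty}\frac{\Phi(\nu^{(s)})}s=\frac1{d_g}.
\]
\end{proposition}

\begin{proof}
Adding the centers only replaces $B$ by $B+s$, which gives the second limit. Choosing them on a branch as in the statement shows that $\Phi^*(\nu^{(s)})\ge s/D^*$.

Conversely, take any valuation of the type of $\nu^{(s)}$, and an integral curve $C$ of degree $d$ with multiplicities $m_i$ at its centers. The value of $C$ is $\sum_{i\le n}v_im_i+\sum_{i>n}m_i$, and the first sum is at most $\Phi(\nu)d$. By the genus formula, the squares of the multiplicities $m_i\ge2$ add up to at most $2d^2$. So these multiplicities contribute at most $\sqrt{2s}\,d$ to the second sum. If $m_i=m_{i+1}=1$ for some $i>n$, then the branch of $C$ through $p_i$ is transversal to $E_{i-1}$, so it has multiplicities $v_1,\dots,v_n$ at the first $n$ centers, and $d\ge D^*$. Otherwise at most one $m_i$ with $i>n$ equals $1$. Hence
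\[
\Phi^*(\nu^{(s)})\le\frac s{D^*}+\sqrt{2s}+\Phi(\nu)+1 .\qedhere
\]
\end{proof}

In particular, $\Phi^*(\nu^{(s)})<\Phi(\nu^{(s)})$ for large $s$ whenever $d_g$ is not an integer. This happens, for example, when $(\bb_0,\bb_1,t)=(2,9,4)$.

\end{document}
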